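\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The spacetime mass-charge inequality]{The spacetime mass-charge inequality in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp inequality $E \geq \sqrt{|P|^2+Q^2}$ for complete initial data sets of dimension $n \geq 4$ that carry an electric field and satisfy the charged dominant energy condition. The manifold need not be spin. It may have a weakly trapped boundary and, besides one asymptotically flat end, arbitrary other ends. The proof combines the Riemannian positive mass theorem of Brendle and Wang with a Jang equation that contains the electric field and whose solutions grow linearly at infinity.
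\end{abstract}
\maketitle

\section{Introduction}

Consider a connected Riemannian manifold $(M,g)$ of dimension $n \geq 4$, equipped with a symmetric $(0,2)$-tensor $q$ and a vector field $\cE$, the electric field. All of these are smooth. We put
\[\mu = \frac{1}{2} \big( R_g - |q|_g^2 + (\tr_g q)^2 \big), \qquad J = \dv_g \big( q - (\tr_g q) \, g \big),\]
and
\[\cD = \mu - \frac{(n-1)(n-2)}{2} \, |\cE|_g^2 - \sqrt{|J|_g^2 + (n-1)^2 \, (\dv_g \cE)^2}.\]
The charged dominant energy condition is the inequality $\cD \geq 0$. For $\cE=0$ it reads $\mu \geq |J|_g$.

We write $\bar g$ for the Euclidean metric and $r=|x|$. The notation $T=O_k(r^{-s})$ means that $|\partial^m T| \leq C \, r^{-s-m}$ for $0 \leq m \leq k$ and large $r$. The corresponding weighted H\"older class is denoted by $C^{k,\beta}_{-s}$.

\begin{definition}
An asymptotically flat end of $(M,g,q,\cE)$ is a component $M_\infty$ of the complement of a compact set, identified with the exterior of a ball in $\mathbb{R}^n$, on which $\mu$ is integrable and
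\[g-\bar g \in C^{2,\beta}_{-\sigma}, \qquad q,\cE \in C^{1,\beta}_{-1-\sigma}\]
for some $\beta \in (0,1)$ and $\sigma > \frac{n-2}{2}$. Its energy, momentum, and charge are
\begin{align*}
E &= \frac{1}{2(n-1)\omega} \lim_{s \to \infty} \int_{\{r=s\}} (\partial_j g_{ij} - \partial_i g_{jj}) \, \frac{x_i}{r}, \\
P_j &= \frac{1}{(n-1)\omega} \lim_{s \to \infty} \int_{\{r=s\}} \big( q_{ij} - (\tr_g q) \, g_{ij} \big) \, \frac{x_i}{r}, \qquad
Q = \frac{1}{\omega} \lim_{s \to \infty} \int_{\{r=s\}} \cE^i \, \frac{x_i}{r},
\end{align*}
where $\omega = |S^{n-1}|$.
\end{definition}

If $\cD \geq 0$, then $J$ and $\dv_g \cE$ are integrable on $M_\infty$ as well, and the three limits exist. We call $\partial M$ weakly trapped if each of its components satisfies either $H+\tr_{\partial M} q \leq 0$ or $H-\tr_{\partial M} q \leq 0$. Here $H = \dv_{\partial M} \nu$, and $\nu$ is the unit normal pointing into $M$.

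\begin{theorem}
\label{main}
Let $n \geq 4$. Assume that $(M,g)$ is complete, that $\partial M$ is either empty or compact and weakly trapped, and that $\cD \geq 0$ on $M$. Then every asymptotically flat end of $(M,g,q,\cE)$ satisfies
\begin{equation}
\label{main.inequality}
E \geq \sqrt{|P|^2+Q^2}.
\end{equation}
If $\cD>0$ at some point of $M$, then the inequality is strict.
\end{theorem}

Nothing is assumed about the topology of $M$ or the asymptotics of its other ends. Equality holds for the Majumdar-Papapetrou data
\[g = \Omega^{\frac{2}{n-2}} \, \bar g, \quad q=0, \quad \cE = -\frac{\nabla \log \Omega}{n-2}, \quad \Omega = 1+\sum_{i=1}^k m_i \, |x-y_i|^{2-n}\]
on $\mathbb{R}^n \setminus \{y_1,\hdots,y_k\}$, where $m_i>0$. We do not classify the equality case, and we do not treat magnetic fields.

Theorem \ref{main} extends Theorem 1.1 of Brendle and Wang \cite{BW2}. In that theorem, $M$ has one end and no boundary, $\cE=0$, $\mu>|J|_g$ everywhere, $g$ is asymptotic to $(1+\alpha \, r^{2-n}) \, \bar g$, and the conclusion is that $E = \frac{n-2}{2} \, \alpha$ is positive. The earlier results for $n=3$ and $n \leq 7$ are due to Schoen-Yau \cite{SY2}, Eichmair \cite{Eichmair}, Eichmair-Huang-Lee-Schoen \cite{EHLS}, and, with boundary, Lee-Lesourd-Unger \cite{LLU}. Hirsch-Khuri-Lesourd-Zhang \cite{HKLZ} proved $E \geq |P|$, with rigidity, for one-ended data in all dimensions, using a boost argument to pass from $E \geq 0$ to $E \geq |P|$. Tsang \cite{Tsang} proved $E \geq 0$ for data with trapped boundary, as well as a shielding theorem under a sign condition on $\tr_g q$. For spin manifolds with arbitrary ends, see Cecchini-Lesourd-Zeidler \cite{CLZ}.

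In the presence of charge, (\ref{main.inequality}) was proved with spinors by Gibbons-Hull \cite{GH}, Gibbons-Hawking-Horowitz-Perry \cite{GHHP}, and Bartnik-Chru\'sciel \cite{BC} for $n=3$, and by Raulot \cite{Raulot} for spin manifolds of dimension $n \geq 4$. Without a spin assumption, McCormick \cite{McCormick} obtained the time-symmetric case $q=0$ by a conformal change; see also Oronzio \cite{Oronzio}. Recent preprints of OpenAI announce the uncharged spacetime Penrose inequality for one-ended data in all dimensions \cite{OAI1}, and a charged version for $n=3$ \cite{OAI2}. To our knowledge, (\ref{main.inequality}) is new for non-spin data with $q \neq 0$ and $Q \neq 0$ in every dimension $n \geq 4$. Its special case $E \geq |P|$ appears to be new for non-spin data with arbitrary ends.

Our proof uses the equation of Jang \cite{Jang} and Schoen-Yau \cite{SY2}, with three modifications. First, we add a lower order term that is linear in $\cE$. This term produces the sharp coefficient of $Q$. Earlier Jang reductions of sharp charged inequalities \cite{DK},\cite{KW} are conditional on solving a coupled system, whereas ours requires a single scalar equation. Second, we construct solutions that are asymptotic to an arbitrary linear function $\langle p,x \rangle$. This leads to the inequality
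\begin{equation}
\label{tilted.inequality}
\sqrt{1+|p|^2} \, E - \langle P,p \rangle \geq Q \qquad \text{for all } p \in \mathbb{R}^n,
\end{equation}
so no boost argument is needed. Third, we retain a capillary term in the final equation, as in \cite{BW2}, but we take it to be a bounded function of the height. The resulting graph is smooth and complete in every dimension. A complete Jang graph is also obtained from gradient estimates at bounded height in work of Jiang-Wang \cite{JW} on a different problem. The only positive mass theorem that we use is Theorem 1.5 of \cite{BW1}, in the form stated as Theorem \ref{BW} below.

\section{Proof of Theorem \ref{main}}

Fix an asymptotically flat end $M_\infty$. The phrase ``near infinity'' always refers to this end. After decreasing $\sigma$ and possibly changing the sign of $\cE$, we have $1 \leq \frac{n-2}{2} < \sigma < n-2$ and $Q \geq 0$. We abbreviate
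\[a = \frac{2(n-1)}{n-2}.\]

\subsection{Reduction to the case $\cD>0$ and $\partial M = \emptyset$} This subsection contains some explicit deformations of the data. The use of conformal changes to obtain a strict energy condition follows Jaracz \cite{Jaracz}. Let $K = |q|_g + (n-2) \, |\cE|_g$.

\begin{lemma}
\label{conformal}
Given a positive smooth function $\varphi$, let $\tilde g = \varphi^{\frac{4}{n-2}} g$, $\tilde q = \varphi^{\frac{2}{n-2}} q$, and $\tilde \cE = \varphi^{-\frac{4}{n-2}} \cE$. Then
\[\varphi^{\frac{4}{n-2}} \, \tilde \cD \geq \cD - a \, \varphi^{-1} \, (\Delta \varphi + K \, |d\varphi|),\]
and along $\partial M$ we have
\[\varphi^{\frac{2}{n-2}} \, (\tilde H \pm \tr_{\partial M} \tilde q) = H \pm \tr_{\partial M} q + a \, \varphi^{-1} \, \partial_\nu \varphi.\]
If $\inf \varphi>0$ and $\varphi = 1+c \, r^{2-n}+O_4(r^{2-n-\sigma/2})$, then the new data are complete, $M_\infty$ remains asymptotically flat, and $(\tilde E,\tilde P,\tilde Q) = (E+2c,P,Q)$.
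\end{lemma}

\textbf{Proof.}
The four quantities $\tilde \mu$, $|\tilde J|_{\tilde g}$, $|\tilde \cE|_{\tilde g}^2$, and $\dv_{\tilde g} \tilde \cE$ are equal to $\varphi^{-\frac{4}{n-2}}$ times
\[\mu - a \, \frac{\Delta \varphi}{\varphi}, \qquad \Big| J + a \, \frac{q(\nabla \varphi,\cdot)}{\varphi} \Big|, \qquad |\cE|^2, \qquad \dv \cE + 2 \, \frac{d\varphi(\cE)}{\varphi},\]
respectively. The first assertion now follows from the triangle inequality. The second is the conformal transformation law for the mean curvature. The third follows from the definitions, because $\Delta \varphi = O(r^{-n-\sigma/2})$ is integrable. \qed

\begin{lemma}
\label{subsolutions}
Let $x_0$ be an interior point of $M$, and let $\mathcal{U}$ be a nonempty open subset of the interior. There are bounded smooth functions $\psi_-$ and $\psi_+$, constant near $\partial M$, with the following properties:
\begin{itemize}
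\item $\psi_\pm = \pm c_\pm \, r^{2-n}+O_4(r^{2-n-\sigma/2})$, where $c_\pm>0$.
\item $\Delta \psi_- \geq K \, |d\psi_-|$ on $M$, with strict inequality at $x_0$.
\item $\Delta \psi_+ \geq K \, |d\psi_+|$ on $M \setminus \mathcal{U}$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Near infinity, the functions $h_\pm = \pm r^{2-n}+r^{2-n-\sigma/2}$ have no critical points and satisfy $\Delta h_\pm > K \, |dh_\pm|$. Extend them smoothly to $M$ so that they equal $-2$ outside a set $\{r>r_1\}$. We can do this so that, in the set $\{h_\pm \geq -1\}$, the function $h_-$ has no critical points and $h_+$ has finitely many. By composing with diffeomorphisms that are compactly supported in the interior of $M$, we arrange that $h_-(x_0)>-1$ and that those critical points of $h_+$ lie in $\mathcal{U}$.

Let $G$ be the smooth function with $G(t)=0$ for $t \leq -1$ and $G'(t) = \exp(\Lambda t - \frac{1}{t+1})$ for $t>-1$. Then $G'' \geq \Lambda G'$, and $\psi_\pm = G(h_\pm)-G(0)$ satisfies
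\[\Delta \psi_\pm - K \, |d\psi_\pm| \geq G'(h_\pm) \, \big( \Lambda \, |dh_\pm|^2 + \Delta h_\pm - K \, |dh_\pm| \big).\]
The bracket is positive near infinity. The remaining part of $\{h_- \geq -1\}$, or of $\{h_+ \geq -1\} \setminus \mathcal{U}$, is compact and free of critical points. So the bracket is positive there too if $\Lambda$ is large. The expansion holds with $c_\pm = G'(0)$. \qed

\begin{lemma}
\label{extension}
Assume that $\cD>0$ on $M$, and that each component of $\partial M$ satisfies $H+\tr_{\partial M} q<0$ or $H-\tr_{\partial M} q<0$. Then the data extend to a complete manifold without boundary on which $\cD>0$.
\end{lemma}

\textbf{Proof.}
Let $\Sigma$ be a component of $\partial M$. Since $\cD$ is invariant under $q \mapsto -q$, it is enough to treat the first alternative. Extend the data slightly across $\Sigma$, and write $g=dt^2+\gamma_t$, where $M$ corresponds to $t \geq 0$. Let $H$ and $\Pi$ denote the mean curvature of the level sets of $t$ with respect to $\partial_t$ and the trace of $q$ over these level sets. Choose $\Lambda>0$ and then $\kappa \in (0,1)$ such that
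\[H+(n-1)\Lambda>0, \qquad H+\Pi+(1-\kappa)(n-1)\Lambda<0 \qquad \text{on } \Sigma.\]
For small $\delta>0$, let $z(t) = \Lambda \, e^{1+\delta/t}$ for $-\delta \leq t<0$, let $z(t)=0$ for $t \geq 0$, and let $y(t)=\int_0^t z$. Then $z' \leq -z/\delta$ and $|y| \leq \delta z$. Put
\[\tilde g = dt^2+e^{2y} \, \gamma_t, \qquad \tilde q = q-\kappa \, z \, e^{2y} \, \gamma_t, \qquad \tilde \cE=\cE.\]
With error terms that are uniform in $\delta$, we have
\[\tilde \mu = \mu-(n-1) \, z'+O(z), \qquad \tilde J = J+\kappa \, (n-1) \, z' \, dt+O(z),\]
while $|\cE|^2$ and $\dv \cE$ change by $O(z)$. Hence $\tilde \cD \geq \cD+(1-\kappa)(n-1) \, z/\delta-Cz$, which is positive for small $\delta$. Moreover, $\tilde H = H+(n-1)z$ and $\tilde \Pi = e^{-2y} \Pi-\kappa(n-1)z$. For small $\delta$, this gives $\tilde \Pi<-|\tilde H|$ at $t=-\delta$.

Now extend the data smoothly to $\Sigma \times (-\infty,-\delta]$, keeping $\tilde g$ in the form $dt^2+\tilde \gamma_t$. The extended metric is complete. Subtract from $\tilde q$ a tensor $\lambda_1(t) \, \tilde \gamma_t$, where $\lambda_1 \geq 0$ vanishes near $t=-\delta$, so that $\tilde \Pi<-|\tilde H|$ for all $t \leq -\delta$. Finally, subtract $\lambda_2(t) \, dt^2$, where $\lambda_2 \geq 0$ also vanishes near $t=-\delta$. This last step adds $\lambda_2 \, |\tilde \Pi|$ to $\tilde \mu$ and $-\lambda_2 \, \tilde H \, dt$ to $\tilde J$. It therefore increases $\tilde \cD$ by at least $\lambda_2 \, (|\tilde \Pi|-|\tilde H|)$. If $\lambda_2$ is sufficiently large away from $t=-\delta$, then $\tilde \cD>0$ everywhere. \qed

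\begin{proposition}
\label{reduction}
Theorem \ref{main} follows once (\ref{main.inequality}) is known for data with $\cD>0$ and $\partial M=\emptyset$.
\end{proposition}

\textbf{Proof.}
Consider data as in Theorem \ref{main}. Cover the interior of $M$ by countably many open sets, on each of which some function $\psi_-$ from Lemma \ref{subsolutions} satisfies the strict inequality. Summing these functions with rapidly decreasing positive coefficients gives a bounded smooth function $\psi$. It has an expansion of the same form, it satisfies $\partial_\nu \psi=0$ on $\partial M$, and $\Delta \psi>K \, |d\psi|$ in the interior. Apply Lemma \ref{conformal} with $\varphi=1-\delta \psi$. The new data have $\cD>0$ in the interior and a weakly trapped boundary, and $E$ has changed by $O(\delta)$.

Next, let $t$ be the distance from $\partial M$, and let $\chi$ be a cutoff function that is supported in a collar and equals $1$ near $\partial M$. For large $\Lambda$ we have $\Delta e^{\Lambda t}>K \, |de^{\Lambda t}|$ on the collar. Apply Lemma \ref{conformal} with $\varphi=1-\delta' \chi \, e^{\Lambda t}$. For small $\delta'>0$, the resulting data satisfy the assumptions of Lemma \ref{extension}, so (\ref{main.inequality}) holds for them. Letting $\delta \to 0$ proves (\ref{main.inequality}) for the original data.

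If $\cD>0$ somewhere, choose $\mathcal{U}$ with compact closure in $\{\cD>0\}$, and let $\varphi=1-\delta \psi_+$. For small $\delta>0$, the new data satisfy the assumptions of Theorem \ref{main}. Consequently, $E-2\delta c_+ \geq \sqrt{|P|^2+Q^2}$. \qed

\medskip
For the rest of the proof, we assume that $\cD>0$ and $\partial M=\emptyset$.

\subsection{Barriers with linear growth} Here we introduce the modified Jang operator and construct barriers for it near infinity. To a function $w$ we associate
\[W=(1+|dw|_g^2)^{\frac{1}{2}}, \qquad v=W^{-1} \, \nabla w, \qquad \check g=g+dw \otimes dw,\]
so that $\check g^{ij}=g^{ij}-v^i v^j$ and $|v|_g^2+W^{-2}=1$. We define
\[\cJ(w)=\check g^{ij} \, \big( W^{-1} D^2_{ij} w-q_{ij} \big)+(n-2) \, W^{-1} \, \langle \cE,v \rangle_g.\]

Fix $p \in \mathbb{R}^n$. From now on, constants may depend on $p$. Let $\ell$ be a smooth function on $M$ that equals $\langle p,x \rangle$ near infinity and vanishes outside $M_\infty$. On $M_\infty$, we consider the flat metric $\hat g=\bar g+p \otimes p$ and its radial function $\rho=(r^2+\langle p,x \rangle^2)^{\frac{1}{2}}$. Note that $\cJ(\ell)=O(\rho^{-1-\sigma})$.

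\begin{proposition}
\label{barrier}
There exist $\rho_0>0$ and a positive decreasing smooth function $b$ on $(\rho_0,\infty)$ such that $b(s) \to \infty$ as $s \searrow \rho_0$, $b(s)$ is a multiple of $s^{1-\sigma}$ for large $s$, and
\[\cJ(\ell+b(\rho))<-|\cJ(\ell)|, \qquad \cJ(\ell-b(\rho))>|\cJ(\ell)| \qquad \text{on } \{\rho>\rho_0\}.\]
\end{proposition}

\textbf{Proof.}
We treat the first inequality. The second follows by applying the same argument to $-\ell$ and $-q$. For $y>0$, form $W$ and $\check g$ with the covector $\xi=d\ell-y \, d\rho$ in place of $dw$. For large $\rho$, the function $W$ is comparable to $1+y$. We claim that there is a positive smooth function $\kappa(y)$, equal to $\sigma$ for small $y$ and to a multiple of $y$ for large $y$, such that
\begin{equation}
\label{kappa}
(\kappa(y)+1) \, |d\rho|_{\check g}^2-\tr_{\check g} \hat g \leq -\tfrac{1}{4}
\end{equation}
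for all $y>0$ and all sufficiently large $\rho$.

As $y \to 0$ and $\rho \to \infty$, we have $|d\rho|_{\check g} \to 1$ and $\tr_{\check g} \hat g \to n$. Since $\sigma<n-2$, there exists $y_0>0$ such that (\ref{kappa}) holds for $y \leq y_0$, provided that $\kappa(y) \leq \sigma$. For general $y$, choose a $g$-unit vector that is annihilated by both $\xi$ and $d\rho$. It has unit length for $\check g$, and the tensor $\hat g-d\rho \otimes d\rho$ is nonnegative. This shows that $\tr_{\check g} \hat g-|d\rho|_{\check g}^2 \geq \frac{1}{2}$. Furthermore,
\[|d\rho|_{\check g}^2=W^{-2} \, \big( |d\rho|_g^2+|d\rho \wedge d\ell|_g^2 \big) \leq C_1 \, (1+y)^{-2}.\]
So (\ref{kappa}) also holds whenever $4C_1 \, \kappa(y) \leq (1+y)^2$. We choose $\kappa$ to satisfy the first condition on $(0,y_0]$ and the second on $[y_0,\infty)$. This proves the claim.

Define a decreasing function $\mathsf{y}: (1,\infty) \to (0,\infty)$ by
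\[\log t=\int_{\mathsf{y}(t)}^\infty \frac{dy}{y \, \kappa(y)}.\]
Then $t \, \mathsf{y}'=-\mathsf{y} \, \kappa(\mathsf{y})$. The function $\mathsf{y}$ is a multiple of $1/\log t$ near $t=1$, and a multiple of $t^{-\sigma}$ for large $t$. Hence $b(s)=\rho_0 \int_{s/\rho_0}^\infty \mathsf{y}(t) \, dt$ has the required behavior at both endpoints.

Let $w=\ell+b(\rho)$ and $y=\mathsf{y}(\rho/\rho_0)$. Then $dw=\xi$ and
\[D^2 w=\frac{y}{\rho} \, \big( (\kappa(y)+1) \, d\rho \otimes d\rho-\hat g \big)+O\big( (1+y) \, \rho^{-1-\sigma} \big).\]
Using (\ref{kappa}) and $\mathsf{y}(t)/(1+\mathsf{y}(t)) \geq c \, t^{-\sigma}$, we find
\[\cJ(w)+|\cJ(\ell)| \leq -\frac{y}{4\rho W}+C \, \rho^{-1-\sigma} \leq (C-c' \rho_0^\sigma) \, \rho^{-1-\sigma},\]
where $C$ and $c'>0$ do not depend on $\rho_0$. It remains to take $\rho_0$ large. \qed

\subsection{A Jang equation with a bounded capillary term} Our next goal is a complete graph on which $\cJ$ is small compared to $\cD$. Choose a positive smooth function $\varepsilon$ on $M$ such that $\varepsilon=O_2(r^{-n})$ and
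\begin{equation}
\label{epsilon}
2 \, |d\varepsilon|_g+\varepsilon \, \big( |d\ell|_g+2 \, |\tr_g q| \big)<\cD.
\end{equation}
Since $\cD>0$, we can obtain $\varepsilon$ by summing a partition of unity with sufficiently small positive coefficients.

Take radii $\rho_j>4\rho_0$ with $\rho_j \to \infty$. Exhaust $M$ by compact connected smooth domains $D_j$ that meet $\{\rho>\rho_0\}$ in $\{\rho_0<\rho \leq \rho_j\}$. If $D_j$ has boundary components other than the sphere $\{\rho=\rho_j\}$, we double $D_j$ along these components and fill in the second copy of the sphere with a ball. In either case we obtain a compact manifold $M^{(j)} \supset D_j$ with boundary $\{\rho=\rho_j\}$. We extend $g$, $q$, $\cE$, $\ell$, and $\varepsilon>0$ smoothly from $D_j$ to $M^{(j)}$.

\begin{definition}
For $\lambda \in [0,1]$, we denote by $(\star_{\lambda,j})$ the problem
\[\cJ(w)=\varepsilon \arctan(w-\ell)+j^{-1} \, (w-\ell)+(1-\lambda) \, \cJ(\ell)\]
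on $M^{(j)}$, with $w=\ell$ on $\partial M^{(j)}$.
\end{definition}

This equation has the form $\dv_g v=B(x,w,\nu)$ studied in Appendix \ref{appendix.gradient}. Indeed, $B$ is a polynomial in the unit normal $\nu=(v,-W^{-1})$, and
\begin{equation}
\label{monotone}
\partial_t B(x,t,\nu)=\frac{\varepsilon}{1+(t-\ell)^2}+\frac{1}{j}>0.
\end{equation}

\begin{lemma}
\label{C0}
Every solution $w$ of $(\star_{\lambda,j})$ satisfies $|w-\ell| \leq j \, \sup_{M^{(j)}} |\cJ(\ell)|$. On $\{\rho_0<\rho \leq \rho_j\}$, it satisfies $|w-\ell| \leq b(\rho)-b(\rho_j)$. In particular, $|dw|_g \leq C$ on $\partial M^{(j)}$, with $C$ independent of $\lambda$ and $j$.
\end{lemma}

\textbf{Proof.}
At a positive maximum of $w-\ell$, we have $\cJ(w) \leq \cJ(\ell)$, and therefore $j^{-1} (w-\ell) \leq \lambda \, \cJ(\ell)$. Next, suppose that $w-\ell-b(\rho)+b(\rho_j)$ is positive somewhere in $\{\rho_0<\rho \leq \rho_j\}$. It tends to $-\infty$ as $\rho \searrow \rho_0$ and vanishes for $\rho=\rho_j$, so it has a positive interior maximum. At that point, $\cJ(w) \leq \cJ(\ell+b(\rho))<-|\cJ(\ell)|$. But $w>\ell$ there, so the equation gives $\cJ(w) \geq -|\cJ(\ell)|$, a contradiction. The lower bounds are proved in the same way. \qed

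\begin{proposition}
\label{approximate}
The problem $(\star_{1,j})$ has a smooth solution $u^{(j)}$.
\end{proposition}

\textbf{Proof.}
Fix $j$. By Lemma \ref{C0}, solutions of $(\star_{\lambda,j})$ are bounded, and their gradients are bounded on the boundary. At an interior maximum of $W$, Proposition \ref{gradient} with $\eta=1$ and (\ref{monotone}) give $j^{-1} (W-1) \leq C(j)$. We thus have a $C^1$-bound that is uniform in $\lambda$. Theorem 13.7 of \cite{GT} and Schauder theory bound all higher derivatives, so the set of $\lambda$ for which a solution exists is closed. By (\ref{monotone}), the linearized operator has a negative zeroth order coefficient. It is therefore invertible, and the set is open. The set contains $0$, because $\ell$ solves $(\star_{0,j})$. \qed

\begin{lemma}
\label{local.gradient}
For each compact set $D \subset M$ and each $L>0$, there is a constant $C(D,L)$ such that $|du^{(j)}|_g \leq C(D,L)$ on $D \cap \{|u^{(j)}-\ell| \leq L\}$ for all large $j$.
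\end{lemma}

\textbf{Proof.}
Let $\chi \geq 0$ be a smooth compactly supported function on $M \times \mathbb{R}$ that equals $1$ on $\{(x,t): x \in D, \, |t-\ell(x)| \leq L\}$. Put $\eta(x)=\chi(x,u^{(j)}(x))$. On the support of $\chi$, the function $B$ and its first derivatives are bounded independently of $j$, and $\partial_t B \geq c>0$ by (\ref{monotone}). By (\ref{restriction}), both $|d\eta|_{\check g}$ and $|\Delta_{\check g} \eta|$ are bounded. At a positive maximum of $\eta W$, Proposition \ref{gradient} gives $c \, (W-1) \, \eta \leq C$. Hence $\eta W \leq C$ everywhere. \qed

\begin{lemma}
\label{outer.gradient}
For large $j$, we have $|du^{(j)}|_g \leq C$ on $\{2\rho_0 \leq \rho \leq \rho_j\}$, with $C$ independent of $j$.
\end{lemma}

\textbf{Proof.}
On this region, $f=u^{(j)}-\ell$ is uniformly bounded by Lemma \ref{C0}. Hence so are $B$ and its first derivatives along the graph. By (\ref{restriction}), we have $|df|_{\check g}+|\Delta_{\check g} f| \leq C$. Moreover,
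\[|df|_{\check g}^2 \geq |v|_g^2-2 \, W^{-1} \, d\ell(v) \geq \tfrac{1}{2}\]
wherever $W$ exceeds a uniform constant $C_2$. Let $\eta=e^{\Lambda f}$. At an interior maximum of $\eta W$ where $W>C_2$, Proposition \ref{gradient} gives $\frac{1}{2} \Lambda^2 \leq C \, (\Lambda+1)$. We fix $\Lambda$ so large that this is impossible. The maximum of $\eta W$ is then attained either where $W \leq C_2$ or on the boundary of the region. There, $W$ is bounded by Lemmas \ref{C0} and \ref{local.gradient}. \qed

\begin{proposition}
\label{existence}
There exist a connected open set $N \subset M$ containing $\{\rho>\rho_0\}$ and a smooth function $u$ on $N$ such that
\[\cJ(u)=\varepsilon \arctan(u-\ell), \qquad u-\ell=O_3(r^{1-\sigma}),\]
and such that the metric $\check g=g+du \otimes du$ on $N$ is complete.
\end{proposition}

\textbf{Proof.}
By Lemma \ref{local.gradient}, the truncations of $u^{(j)}-\ell$ at any fixed height $\pm L$ are locally uniformly Lipschitz. The functions $\arctan(u^{(j)}-\ell)$ are therefore locally equicontinuous. A subsequence converges locally uniformly to a continuous function $\theta: M \to [-\frac{\pi}{2},\frac{\pi}{2}]$. By Lemma \ref{C0}, the set $\{\rho>\rho_0\}$ lies in a component $N$ of $\{|\theta|<\frac{\pi}{2}\}$. Let $u=\ell+\tan \theta$ on $N$. On compact subsets of $N$, the functions $u^{(j)}$ are bounded in $C^1$. By Theorem 13.6 of \cite{GT} and Schauder theory, they converge smoothly to $u$, and $u$ solves the stated equation.

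A Cauchy sequence in $(N,\check g)$ converges in $M$, because $\check g \geq g$. The function $u$ is bounded along the sequence, because $|du|_{\check g} \leq 1$. So $|\theta|<\frac{\pi}{2}$ at the limit point, and this point lies in $N$. Thus $\check g$ is complete.

Near infinity, we know that $u-\ell=O(r^{1-\sigma})$ and $|du|_g \leq C$. Applying Theorem 13.6 of \cite{GT} to $s^{-1} u(sx)$ on a fixed annulus shows that $du \in C^{0,\beta'}_0$ for some $\beta' \in (0,\beta]$. We may now regard the equation as a linear uniformly elliptic equation $\check g^{ik} \, \partial_i \partial_k (u-\ell)=f$, with coefficients in $C^{0,\beta'}_0$ and $f \in C^{0,\beta'}_{-1-\sigma}$. The scaled Schauder estimates give $u-\ell \in C^{2,\beta'}_{1-\sigma}$. The coefficients and $f$ then gain one derivative, and a second application gives $u-\ell \in C^{3,\beta'}_{1-\sigma}$. \qed

\subsection{The geometry of the graph} We now estimate the scalar curvature of $(N,\check g)$ and compute a flux at infinity. Let $W$ and $v$ be formed from $u$. Put $\Theta=\varepsilon \arctan(u-\ell)$ and $A=W^{-1} D^2 u-q$, and define vector fields
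\begin{equation}
\label{fields}
X=\frac{n-2}{2W} \, \cE, \qquad Y=A(v)-(\tr_g A) \, v, \qquad Z=Y+\Theta \, v-X,
\end{equation}
where $A(v)$ is the vector $g$-dual to $A(v,\cdot)$. By Proposition \ref{existence}, $\check g-\hat g=O_2(r^{-\sigma})$, and $X$ and $Z$ are $O_1(r^{-1-\sigma})$. Since $d\mathrm{vol}_{\check g}=W \, d\mathrm{vol}_g$, we have $\dv_{\check g} X=\frac{n-2}{2W} \dv_g \cE$, which is integrable near infinity.

\begin{proposition}
\label{curvature}
On $N$, we have
\[\tfrac{1}{2} \, R_{\check g}+\dv_{\check g} Z-|Z|_{\check g}^2>(a-1) \, \big( |X|_{\check g}^2+|\dv_{\check g} X| \big).\]
\end{proposition}

\textbf{Proof.}
Since $du(v) \geq 0$, $|v|_g \leq 1$, and $|\arctan| \leq 2$, we have
\[d\Theta(v)+\Theta \, \tr_g q \geq -2 \, |d\varepsilon|_g-\varepsilon \, |d\ell|_g-2\varepsilon \, |\tr_g q|>-\cD\]
by (\ref{epsilon}). Now apply Proposition \ref{charged.identity}. \qed

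\medskip
For a vector field $T$ near infinity, let $\mathcal{F}(T)$ denote the limit as $s \to \infty$ of its outward flux through $\{\rho=s\}$, computed with respect to $\hat g$. The mass integrand of $\check g$ relative to $\hat g$ is the vector field
\[U^i=\tfrac{1}{2} \, \hat g^{ij} \, \hat g^{kl} \, (\partial_k \check g_{jl}-\partial_j \check g_{kl}).\]

\begin{lemma}
\label{flux}
We have $\mathcal{F}(X)=\frac{n-2}{2} \, \omega \, Q$ and
\[\mathcal{F}(U+Z)=(n-1) \, \omega \, \big( \sqrt{1+|p|^2} \, E-\langle P,p \rangle \big)-\mathcal{F}(X).\]
\end{lemma}

\textbf{Proof.}
Let $W_0=\sqrt{1+|p|^2}$, $z=p/W_0$, and $f=u-\ell$. Then $\hat g^{ij}=\delta_{ij}-z_i z_j$, and the flux with respect to $\hat g$ is $W_0$ times the Euclidean flux. We write $\equiv$ for equality modulo terms of order $O(r^{-1-2\sigma})$ and fields $\partial_l B^{il}$ with $B$ antisymmetric. Neither type contributes to $\mathcal{F}$. The same is true of $\Theta v=O(r^{-n})$.

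We have $\check g-\hat g=(g-\bar g)+(p \otimes df+df \otimes p)+df \otimes df$. The middle term contributes $\frac{1}{2} \, \partial_l \big( \hat g^{ij} \hat g^{kl} (p_j \, \partial_k f-p_k \, \partial_j f) \big) \equiv 0$ to $U^i$. Therefore,
\[2U^i \equiv (\partial_j g_{ij}-\partial_i g_{jj})-z_i z_j \, (\partial_l g_{jl}-\partial_j g_{ll})-z_j z_l \, (\partial_j g_{il}-\partial_i g_{jl}).\]
Next, $A_{ij}=W_0^{-1} \, \partial_i \partial_j f-\Gamma^l_{ij} \, z_l-q_{ij}+O(r^{-1-2\sigma})$, where $\Gamma$ denotes the Christoffel symbols of $g$. The first term contributes $W_0^{-1} \, \partial_l (z_l \, \partial_i f-z_i \, \partial_l f) \equiv 0$ to $Y^i$. Therefore,
\[2Y^i \equiv -z_j z_l \, \partial_i g_{jl}+z_i z_j \, (2 \, \partial_l g_{jl}-\partial_j g_{ll})-2 \, (q_{ij}-q_{ll} \, \delta_{ij}) \, z_j.\]
In the sum of these two expressions, the terms quadratic in $z$ add up to $\partial_l (z_i \, g_{lj} \, z_j-z_l \, g_{ij} \, z_j) \equiv 0$. This leaves
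\[U^i+Y^i \equiv \tfrac{1}{2} \, (\partial_j g_{ij}-\partial_i g_{jj})-(q_{ij}-q_{ll} \, \delta_{ij}) \, z_j, \qquad X \equiv \frac{n-2}{2W_0} \, \cE.\]
The fields on the right have integrable Euclidean divergence. Their limiting fluxes through the ellipsoids $\{\rho=s\}$ thus agree with those through the spheres $\{r=s\}$, and the lemma follows. \qed

\subsection{A Riemannian mass inequality} This subsection converts Proposition \ref{curvature} into an inequality between the two fluxes. On a complete manifold with a distinguished end, we call a function admissible if it is constant near infinity in that end, and its support is bounded outside that end. We use the following result.

\begin{theorem}[S.~Brendle, Y.~Wang \cite{BW1}]
\label{BW}
Let $(N,\gamma)$ be a complete connected manifold of dimension $n \geq 4$ with an end that is isometric to the exterior of a Euclidean ball. Let $\Psi$ be a positive smooth function on $N$ that is a multiple of $r^{-n-1}$ near infinity in this end. Then the inequality
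\[\int_N |dF|^2+\frac{1}{2} \int_N R_\gamma \, F^2 \geq \int_N \Psi \, F^2\]
fails for some smooth admissible function $F$.
\end{theorem}

Indeed, otherwise $(N,\gamma,1,\Psi)$ would be an $n$-dataset of mass zero in the sense of Definitions 1.3 and 1.4 of \cite{BW1}, which is ruled out by Theorem 1.5 of that paper.

\begin{proposition}
\label{riemannian}
Let $(N,\gamma)$ be a complete connected manifold of dimension $n \geq 4$ with an end on which $\gamma-\bar g=O_2(r^{-\sigma})$, where $\sigma>\frac{n-2}{2}$. Let $X$ and $Z$ be smooth vector fields on $N$ that are $O_1(r^{-1-\sigma})$, with $\dv X$ integrable on this end. Assume that
\[\cS:=\tfrac{1}{2} \, R_\gamma+\dv Z-|Z|^2>(a-1) \, (|X|^2+|\dv X|)\]
on $N$, and that the limits
\[\mathfrak{m}=\lim_{s \to \infty} \int_{\{r=s\}} \Big( \frac{\partial_j \gamma_{ij}-\partial_i \gamma_{jj}}{2}+Z^i \Big) \frac{x_i}{r}, \qquad \mathfrak{c}=\lim_{s \to \infty} \int_{\{r=s\}} X^i \, \frac{x_i}{r}\]
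exist. Then $\mathfrak{m} \geq (a-1) \, \mathfrak{c}$.
\end{proposition}

The proof uses the cutoff argument of Schoen-Yau \cite{SY1} and the truncation of Lohkamp \cite{Lohkamp}. The charge is absorbed by a conformal change, as in the time-symmetric case \cite{McCormick}.

\medskip
\textbf{Proof.}
Suppose that $3c_0:=\mathfrak{c}-\frac{\mathfrak{m}}{a-1}>0$. Fix a smooth cutoff function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $\lambda$, put
\[\gamma_\lambda=\chi(r/\lambda) \, \gamma+(1-\chi(r/\lambda)) \, \bar g, \qquad Z_\lambda=\chi(r/\lambda) \, Z\]
on the end, and leave $\gamma$ and $Z$ unchanged elsewhere. Let $(a-1) \, V$ be the quantity $\cS$ formed from $\gamma_\lambda$ and $Z_\lambda$. Unless stated otherwise, we work with the metric $\gamma_\lambda$. Outside $\{r>\lambda\}$ we have $V>|X|^2+|\dv X|$, and on $\{r \geq 2\lambda\}$ we have $V=0$. On the annulus $\mathcal{A}=\{\lambda \leq r \leq 2\lambda\}$, we have $|V| \leq C \, \lambda^{-2-\sigma}$. There, up to an error $O(\lambda^{-2-2\sigma})$, the function $(a-1) \, V$ is the Euclidean divergence of the field in the definition of $\mathfrak{m}$, formed from $\gamma_\lambda$ and $Z_\lambda$. Consequently,
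\begin{equation}
\label{annulus}
\int_{\mathcal{A}} V=-\frac{\mathfrak{m}}{a-1}+o(1) \qquad \text{as } \lambda \to \infty.
\end{equation}

\textit{Step 1: An energy bound.} We claim that, for large $\lambda$,
\begin{equation}
\label{energy}
\int_N |dF|^2+V F^2 \geq c_0
\end{equation}
for every admissible Lipschitz function $F$ that equals $1$ near infinity. Let $I=\int_{\{r>\lambda\}} |dF|^2$. Hardy's inequality on the exterior of a ball gives $\int_{\{r>\lambda\}} r^{-2} (F-1)^2 \leq C I$. It follows that
\[\int_{\mathcal{A}} |V| \, |F^2-1| \leq C \, \lambda^{\frac{n-2}{2}-\sigma} \, I^{\frac{1}{2}}+C \, \lambda^{-\sigma} I=o(1) \, (1+I),\]
uniformly in $F$. Using $F^2 \leq 2+2(F-1)^2$, we also obtain
\[\int_{\{r>\lambda\}} (|X|^2+|\dv_\gamma X|) \, F^2=o(1) \, (1+I).\]
By the Cauchy-Schwarz inequality, $\int_{\{r>\lambda\}} |\dv_\gamma (F^2 X)|=o(1) \, (1+I)$. Outside $\{r>\lambda\}$, we have $|dF|^2+V F^2 \geq \dv_\gamma (F^2 X)$ pointwise. Finally, $\int_N \dv_\gamma (F^2 X) \, d\mathrm{vol}_\gamma=\mathfrak{c}$. Together with (\ref{annulus}), these facts give
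\[\int_N |dF|^2+V F^2 \geq 3c_0+I-o(1) \, (1+I),\]
which implies (\ref{energy}).

\textit{Step 2: A strict supersolution.} Let $\zeta(t)=\exp(-1/(t-\frac{1}{2}))$ for $t>\frac{1}{2}$, and $\zeta(t)=0$ otherwise. Define
\[f_1=1+\int_{r/\lambda}^\infty \zeta(t) \, t^{1-n} \, dt\]
on the end, and extend $f_1$ by a constant to the rest of $N$. With $t=r/\lambda$, we have
\[\Delta f_1=-\lambda^{-2} \, t^{1-n} \, \big( (1+o(1)) \, \zeta'(t)+o(1) \, \zeta(t) \big),\]
and the error terms vanish for $t \geq 2$. Since $\zeta' \geq \frac{4}{9} \, \zeta$ for $t \leq 2$, we see that, for large $\lambda$, $\Delta f_1 \leq 0$ on $N$, $\Delta f_1<0$ on $\{r \geq \lambda\}$, and $\Delta f_1 \leq -c \, \lambda^{-2}$ on $\mathcal{A}$. Hence $\Delta f_1<V f_1$ on all of $N$. We now fix $\lambda$ so that this inequality and (\ref{energy}) hold.

\textit{Step 3: The conformal factor.} Exhaust $N$ by compact connected smooth domains that meet $\{r>\lambda\}$ in $\{\lambda<r \leq r_j\}$. Since $f_1 \geq 1$ is a supersolution, the operator $\Delta-V$ obeys the maximum principle on these domains. So we can solve $\Delta F_j=V F_j$ with $F_j=1$ on $\{r=r_j\}$ and $F_j=0$ on the remaining boundary, and the solution satisfies $0 \leq F_j \leq f_1$. On $\{3\lambda \leq r \leq r_j\}$, the function $F_j$ is harmonic, and $|F_j-1| \leq C \, r^{2-n}$ by comparison. Extending $F_j$ by $1$ and by $0$ and using (\ref{energy}), we get
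\[\int_{\{r=3\lambda\}} \partial_r F_j=\int_{\{r=r_j\}} \partial_r F_j=\int_N |dF_j|^2+V F_j^2 \geq c_0.\]
A subsequence converges locally smoothly to a solution $f_0 \geq 0$ of $\Delta f_0=V f_0$. It satisfies $f_0=1-c_1 \, r^{2-n}+O(r^{1-n})$ with $c_1>0$. For small $\delta>0$, the function $f=(f_0+\delta f_1)/(1+\delta)$ has the following properties: $\inf f>0$, $\Delta f<V f$, $f \to 1$ at infinity, and $f<1$ on $\{r \geq r_*\}$ for some $r_*>2\lambda$.

Let $\theta<1$ be the maximum of $f$ on $\{r_* \leq r \leq r_*+1\}$. Choose a smooth concave nondecreasing function $\Phi$ such that $\Phi(t)=t$ for $t \leq \theta$ and $\Phi$ is constant for $t \geq \frac{1+\theta}{2}$. Let $\hat f=\Phi(f)$ on $\{r \geq r_*\}$ and $\hat f=f$ elsewhere. Then $\hat f$ is smooth, $\inf \hat f>0$, and $\hat f$ is constant near infinity. The function $\Psi_0=(a-1) \, (V-\hat f^{-1} \Delta \hat f)$ is nonnegative, is positive outside $\{r>r_*+1\}$, and vanishes near infinity.

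\textit{Step 4: The contradiction.} The metric $\tilde \gamma=\hat f^{\frac{4}{n-2}} \, \gamma_\lambda$ is complete and is Euclidean near infinity. Let $F$ be smooth and admissible, and put $G=\hat f F$. We have
\[\tfrac{1}{2} \, R_{\tilde \gamma}=\hat f^{-\frac{n+2}{n-2}} \, \big( -a \, \Delta \hat f+\tfrac{1}{2} \, R_{\gamma_\lambda} \, \hat f \big).\]
Integrating by parts twice, we obtain
\begin{align*}
\int_N \Big( |dF|_{\tilde \gamma}^2+\frac{1}{2} \, R_{\tilde \gamma} \, F^2 \Big) \, d\mathrm{vol}_{\tilde \gamma}
&= \int_N |dG|^2+\Big( \frac{1}{2} \, R_{\gamma_\lambda}-(a-1) \, \frac{\Delta \hat f}{\hat f} \Big) \, G^2 \\
&= \int_N |\nabla G+G Z_\lambda|^2+\Psi_0 \, G^2 \\
&\geq \int_{\{r>r_*\}} |dG|^2+\int_N \Psi_0 \, G^2.
\end{align*}
Hardy's inequality, applied to the difference between $G$ and its value at infinity, shows that
\[\int_{\{r>r_*\}} r^{-n-1} \, G^2 \leq C \int_{\{r>r_*\}} |dG|^2+C \int_{\{r_*<r<r_*+1\}} G^2.\]
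Let $\chi_*: N \to [0,1]$ be smooth, supported in $\{r>r_*\}$, and equal to $1$ on $\{r \geq r_*+1\}$. For a small constant $c>0$ independent of $F$, we conclude that
\[\int_N \Big( |dF|_{\tilde \gamma}^2+\frac{1}{2} \, R_{\tilde \gamma} \, F^2 \Big) \, d\mathrm{vol}_{\tilde \gamma} \geq \int_N \Psi \, F^2 \, d\mathrm{vol}_{\tilde \gamma},\]
where $\Psi=\hat f^{-\frac{4}{n-2}} \, (\frac{1}{2} \Psi_0+c \, \chi_* \, r^{-n-1})$. The function $\Psi$ is positive everywhere and is a multiple of $r^{-n-1}$ near infinity. This contradicts Theorem \ref{BW}. \qed

\medskip
We can now finish the proof of Theorem \ref{main}. Make a linear change of coordinates so that $\hat g$ becomes the Euclidean metric. By Propositions \ref{existence} and \ref{curvature}, we may apply Proposition \ref{riemannian} to $(N,\check g)$ and the vector fields in (\ref{fields}). This gives $\mathcal{F}(U+Z) \geq (a-1) \, \mathcal{F}(X)$. By Lemma \ref{flux},
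\[(n-1) \, \omega \, \big( \sqrt{1+|p|^2} \, E-\langle P,p \rangle \big) \geq a \, \mathcal{F}(X)=(n-1) \, \omega \, Q.\]
This is (\ref{tilted.inequality}). Since $p$ was arbitrary, we have $E \geq \langle P,z \rangle+Q \sqrt{1-|z|^2}$ for all $z \in \mathbb{R}^n$ with $|z|<1$. The supremum of the right hand side is $\sqrt{|P|^2+Q^2}$. In view of Proposition \ref{reduction}, Theorem \ref{main} is proved.

\appendix

\section{A maximum principle for the gradient}
\label{appendix.gradient}

The argument in this appendix is a version of Korevaar's method \cite{Korevaar}. Let $B(x,t,\nu)$ be a smooth function on the unit tangent bundle of $M \times \mathbb{R}$, and let $w$ be a smooth solution of
\[\dv_g v=B(x,w,\nu), \qquad \nu=(v,-W^{-1}).\]
The graph of $w$ has induced metric $\check g$, second fundamental form $h=W^{-1} D^2 w$, and mean curvature $B$. In particular, if $\chi$ is a smooth function on $M \times \mathbb{R}$ and $\eta(x)=\chi(x,w(x))$, then
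\begin{equation}
\label{restriction}
|d\eta|_{\check g} \leq |d\chi|, \qquad |\Delta_{\check g} \eta| \leq n \, |D^2 \chi|+|B| \, |d\chi|.
\end{equation}

\begin{proposition}[cf. N.~Korevaar \cite{Korevaar}]
\label{gradient}
Let $\eta$ be a smooth function such that $\eta W$ has a positive local maximum at an interior point $\bar x$. Suppose that, at the corresponding point of the graph, $\partial_t B \geq 0$, and that $|\Ric_g|$ and the first covariant derivatives of $B$ in $x$ and $\nu$ are bounded by $C_0$. Then, at $\bar x$,
\[\Delta_{\check g} \eta+(W-1) \, \eta \, \partial_t B \leq C_0 \, |d\eta|_{\check g}+2C_0 \, \eta.\]
\end{proposition}

\textbf{Proof.}
The Jacobi equation for the vertical component of $\nu$ can be written as
\[\Delta_{\check g} \log W=|d\log W|_{\check g}^2+|h|_{\check g}^2+\Ric_g(v,v)+v\big( B(x,w,\nu) \big).\]
We have $dw(v)=W-W^{-1} \geq W-1$ and $d\log W=h(v,\cdot)$. The covariant derivative of $\nu$ along the lift of $v$ to the graph has length $|h(v,\cdot)|_{\check g}$. So the chain rule gives
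\[\Delta_{\check g} \log W \geq |d\log W|_{\check g}^2-C_0 \, |d\log W|_{\check g}-2C_0+(W-1) \, \partial_t B\]
at $\bar x$. At this point, we also have $d\log W=-\eta^{-1} \, d\eta$ and
\[\Delta_{\check g} \log W \leq -\Delta_{\check g} \log \eta=-\eta^{-1} \, \Delta_{\check g} \eta+|d\log W|_{\check g}^2.\]
Comparing the two inequalities proves the proposition. \qed

\section{The Schoen-Yau identity with an electric field}

Let $u$ be an arbitrary smooth function on an open subset of $M$, and form $W$, $v$, and $\check g$ from $u$. Let $h=W^{-1} D^2 u$, $A=h-q$, and $\Theta=\cJ(u)$, and define $X$, $Y$, $Z$ by (\ref{fields}). Traces and norms without a subscript refer to $g$. The first proposition is a form of the identity of Schoen-Yau \cite{SY2} that does not assume any equation for $u$; compare Bray-Khuri \cite{BK}. We include its short proof.

\begin{proposition}[cf. R.~Schoen, S.T.~Yau \cite{SY2}]
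\label{identity}
We have
\[\tfrac{1}{2} \, R_{\check g}+\dv_{\check g} Y=\mu-J(v)+\tfrac{1}{2} \, \big( |A|^2-(\tr A)^2 \big).\]
\end{proposition}

\textbf{Proof.}
For symmetric tensors $k$ and $k'$, write $[k,k']=\langle k,k' \rangle-\tr k \, \tr k'$. Let $L=|h(v)|^2-(\tr h) \, h(v,v)$. The Gauss equation for the graph gives
\[\tfrac{1}{2} \, R_{\check g}=\tfrac{1}{2} \, R_g-\Ric_g(v,v)-\tfrac{1}{2} \, [h,h]+L.\]
For every vector field $T$, we have $\dv_{\check g} T=W^{-1} \dv_g (WT)$. Using this formula, the identity $d\log W=h(v,\cdot)$, and
\[\dv_g \big( D^2 u(\nabla u)-\Delta u \, \nabla u \big)=\Ric_g(\nabla u,\nabla u)+[D^2 u,D^2 u],\]
we obtain
\begin{align*}
\dv_{\check g} \big( h(v)-(\tr h) \, v \big) &= \Ric_g(v,v)+[h,h]-L, \\
\dv_{\check g} \big( q(v)-(\tr q) \, v \big) &= J(v)+[q,h].
\end{align*}
Hence $\frac{1}{2} R_{\check g}+\dv_{\check g} Y=\frac{1}{2} R_g+\frac{1}{2} [h,h]-[q,h]-J(v)$. Since $\frac{1}{2} R_g=\mu+\frac{1}{2} [q,q]$, the assertion follows. \qed

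\begin{proposition}
\label{charged.identity}
We have
\[\tfrac{1}{2} \, R_{\check g}+\dv_{\check g} Z-|Z|_{\check g}^2 \geq (a-1) \, \big( |X|_{\check g}^2+|\dv_{\check g} X| \big)+\cD+d\Theta(v)+\Theta \, \tr q.\]
\end{proposition}

\textbf{Proof.}
Since $\dv_{\check g} (\Theta v)=d\Theta(v)+\Theta \, (\tr A+\tr q)$, Proposition \ref{identity} gives
\begin{equation}
\label{first}
\tfrac{1}{2} \, R_{\check g}+\dv_{\check g} Z=\mu-J(v)-\dv_{\check g} X+d\Theta(v)+\Theta \, \tr q+\mathcal{R},
\end{equation}
where $\mathcal{R}=\frac{1}{2} \, (|A|^2-(\tr A)^2)+\Theta \, \tr A$.

At a given point, choose a $g$-orthonormal frame in which $\nabla u$ has components $(s,0,\hdots,0)$ with $s \geq 0$. Then $W^2=1+s^2$ and $\check g=\mathrm{diag}(W^2,1,\hdots,1)$. Let $e=\frac{n-2}{2} \, \cE=WX$ and $S=\sum_{i \geq 2} A_{ii}-\Theta$. The equation $\cJ(u)=\Theta$ says that
\[A_{11}=-W^2 S-2s \, e_1.\]
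Therefore,
\begin{align*}
\mathcal{R} &= \sum_{i \geq 2} A_{1i}^2+\frac{1}{2} \sum_{i,j \geq 2} A_{ij}^2+\frac{1}{2} \, \Theta^2-\frac{1}{2} \, S^2-A_{11} \, S \\
&\geq \sum_{i \geq 2} A_{1i}^2+(sS+e_1)^2-e_1^2.
\end{align*}
On the other hand, the components of $Z$ are $Z^1=-W^{-1} (sS+e_1)$ and $Z^i=W^{-1} (s A_{1i}-e_i)$ for $i \geq 2$. By the Cauchy-Schwarz inequality,
\[|Z|_{\check g}^2 \leq (sS+e_1)^2+\sum_{i \geq 2} (A_{1i}^2+e_i^2).\]
We conclude that
\begin{equation}
\label{second}
\mathcal{R} \geq |Z|_{\check g}^2-|e|^2.
\end{equation}

Finally, $\frac{(n-1)(n-2)}{2} \, |\cE|^2=a \, |e|^2$ and $(n-1) \, W^{-1} \dv_g \cE=a \dv_{\check g} X$. Since $|v|^2+W^{-2}=1$, the definition of $\cD$ and the Cauchy-Schwarz inequality give
\begin{equation}
\label{third}
\mu-J(v) \geq \cD+a \, |e|^2+a \, |\dv_{\check g} X|.
\end{equation}
The proposition follows from (\ref{first}), (\ref{second}), (\ref{third}), and the inequality $|X|_{\check g} \leq W \, |X|=|e|$. \qed

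\end{document}
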